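\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\tsys}{\mathfrak{T}}
\newcommand{\traces}{\mathrm{Tr}}
\newcommand{\prefs}[1]{\mathrm{Prfs}(#1)}
\newcommand{\autp}{\mathcal{P}}
\newcommand{\transd}{\mathcal{T}}
\newcommand{\blank}{\square}

\title{Profiles, Plans, and Positional Strategies:\\ A Short Route to Computable Explanations\\ for HyperLTL Model-Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Skolem functions explain why a transition system satisfies a HyperLTL sentence. Winter and Zimmermann proved that one can decide whether computable Skolem functions exist and, if so, construct bounded-delay transducers implementing such functions. Their proof is a reduction to multiplayer games with hierarchical imperfect information.

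We give a short proof of the full theorem by quantifier elimination. The innermost Skolem function is replaced by an infinite word of instructions, which is supplied by the preceding existential quantifier. The only results we import are textbook facts about automata on infinite words and the positional determinacy of parity games. The resulting algorithm solves no game and ends with a single emptiness test.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subparagraph*{Prologue.}
Tracy, whom we borrow from Winter and Zimmermann~\cite{WZ}, is leaving for a conference, and a colleague has agreed to look after the printer. She cannot know which jobs will arrive while she is away. So she writes one note for each day, listing the situations the printer might be in and what to do in each of them.
\medskip

HyperLTL~\cite{CFKMRS} specifies relations between the executions of a system by quantifying over its traces. If a system satisfies a sentence, then Skolem functions for the existential variables show why, and if it does not, then Skolem functions for the negation serve as a counterexample. A user can only run these functions if they are computable, and some true sentences have no computable Skolem functions. Winter and Zimmermann~\cite{WZ} showed that their existence is decidable, and that bounded-delay transducers can be constructed whenever they exist.

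Any proof has to deal with two obstacles. A computable function may look arbitrarily far ahead in its arguments, and a Skolem function must not depend on variables that are quantified after its own. Winter and Zimmermann handle all variables at once. They define a hierarchy of equivalence relations, one for each variable, and derive a block length from it. They then set up a multiplayer game with staggered lookahead, translate Skolem functions into strategies by exchanging equivalent blocks, and encode this game as a distributed game. Finally, they invoke decidability and finite-state solvability of games with hierarchical information~\cite{PR,BMB}.

\subparagraph*{Our Contributions.}
We prove the same theorem by an induction that needs none of these steps. Consider the innermost pair of quantifiers, say $\forall u\,\exists v$. We describe a Skolem function for $v$ by a \emph{plan}, an infinite word~$s$ over a finite alphabet that says how to react to every possible~$u$. As a plan does not depend on $u$, the preceding existential quantifier can choose it:
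\[
\cdots\ \exists y\ \forall u\ \exists v.\ L
\qquad\text{becomes}\qquad
\cdots\ \exists (y,s).\ \underbrace{\text{``$s$ succeeds for all $u$''}}_{L'}.
\]
The condition~$L'$ is again $\omega$-regular. Continuous Skolem functions on the left yield continuous ones on the right, by one application of positional determinacy. Bounded-delay transducers on the right yield bounded-delay transducers on the left, by one pumping argument. After the last universal quantifier is gone, only an emptiness test remains.

Thus, we never bound the lookahead in advance, and we never consider imperfect information. As a byproduct, for $k$ pairs of quantifiers the running time of the decision procedure is a tower of exponentials of height~$2k+2$, where~\cite{WZ} gives $3k+O(1)$.

Plans combine two known ideas: summarizing lookahead by profiles~\cite{HKT,KZ,FW}, and writing a positional strategy as an infinite word~\cite{Rab,KNPS}. Section~\ref{sec_related} gives details. We use no theorem from these papers or from~\cite{WZ}.

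%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Languages, Automata, and Games}

Alphabets are finite and nonempty. We identify a tuple of words of equal length with a word over the product alphabet and call the components its \emph{tracks}. The empty product is an alphabet with one letter. We write $w[i,j)$ for $w(i)\cdots w(j-1)$ and $\prefs{K}$ for the set of finite prefixes of words in $K\subseteq\Sigma^\omega$. The space~$\Sigma^\omega$ carries the Cantor topology and is compact. In particular, $K$ is closed iff it contains every infinite word all of whose prefixes are in $\prefs{K}$.

A bounded sequence of natural numbers, called colors, satisfies the \emph{parity condition} if its limit superior is even. A deterministic parity automaton~$(Q,\Sigma,q_I,\delta,\Omega)$ has a total transition function~$\delta\colon Q\times\Sigma\to Q$ and a coloring~$\Omega\colon Q\to\nats$. It accepts a word if the colors along its run satisfy the parity condition. These automata recognize the $\omega$-regular languages, and we use them to represent such languages.

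\begin{proposition}[see, e.g., \cite{GTW,BK}]
\label{prop_automata}
The $\omega$-regular languages are effectively closed under Boolean operations and projection, and they effectively include the languages defined by LTL formulas. Emptiness is decidable, and from a nonempty $\omega$-regular language one can compute an ultimately periodic member.
\end{proposition}

A \emph{parity game} is a possibly infinite directed graph without dead ends. Each vertex has one of finitely many colors and belongs to Player~$I$ or to Player~$O$. From an initial vertex, the players build an infinite path, the owner of the current vertex choosing the next edge. Player~$O$ wins if the colors on the path satisfy the parity condition. A strategy is \emph{positional} if its choices depend only on the current vertex.

\begin{proposition}[\cite{EJ,Mos}, see also \cite{Zie}]
\label{prop_positional}
If Player~$O$ has a winning strategy in a parity game, then she has a positional one.
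\end{proposition}

\subsection{HyperLTL and Skolem Functions}

A transition system~$\tsys$ is a finite directed graph without dead ends, with an initial vertex and with vertex labels from $2^\ap$, where $\ap$ is a finite set of propositions. Its traces are the label sequences of the infinite paths from the initial vertex. They form a nonempty, closed, and effectively $\omega$-regular language~$\traces(\tsys)$.

A HyperLTL sentence~$\phi$ consists of a prefix of quantifiers~$\exists\pi$ and $\forall\pi$, followed by an LTL formula~$\psi$ over atoms~$a_\pi$, where $a\in\ap$ and $\pi$ is one of the quantified variables. The atom~$a_\pi$ says that $a$ holds at the current position of the trace assigned to $\pi$. We write $\tsys\models\phi$ if $\phi$ is true when the variables range over $\traces(\tsys)$.

Suppose we have, for each existential variable~$\pi$, a function~$f_\pi\colon\traces(\tsys)^{j}\to\traces(\tsys)$ whose arguments are the values of the $j$ universal variables preceding $\pi$. These are \emph{Skolem functions witnessing $\tsys\models\phi$} if every assignment of traces of $\tsys$ to the universal variables, completed by the values of the $f_\pi$, satisfies $\psi$.

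%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Statement}

We ask whether $\tsys\models\phi$ has Skolem functions that a machine can evaluate. The two machine models are those of~\cite{WZ}.

\subsection{Computable Functions}

Let $D\subseteq\Sigma^\omega$. A function~$f\colon D\to\Gamma^\omega$ is \emph{computable} if some deterministic Turing machine, given any $w\in D$ on a one-way input tape, writes $f(w)$ on a one-way, write-only output tape. Each output letter is written after finitely many input letters have been read, so $f$ is continuous. This is all we need to know about computable functions.

If $D$ is closed, and hence compact, then every continuous~$f$ is uniformly continuous: for each $m$ there is an $m'$ such that, for all $w\in D$, the prefix~$w[0,m')$ determines $f(w)[0,m)$.

\begin{remark}
The difference~$m'-m$ need not be bounded, as the computable function~$w\mapsto w(0)w(2)w(4)\cdots$ on $\set{0,1}^\omega$ shows. So Lemma~1 in the arXiv version of~\cite{WZ}, which claims bounded delay for all computable functions with closed domain, is too strong as stated. The theorem is not affected. Below, we obtain bounded delay by passing to different Skolem functions.
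\end{remark}

\subsection{Transducers}
\label{subsec_transducers}

A \emph{transducer} is a deterministic finite automaton that reads one letter of $\Sigma$ and writes a word from $\Gamma^*$ on each transition. It has \emph{delay}~$d$ if, after reading any $j$ letters, it has written at least $j-d$ and at most $j$ letters. A \emph{bounded-delay transducer} is one that has delay~$d$ for some $d$. It implements a computable function from $\Sigma^\omega$ to $\Gamma^\omega$.

The transducers in~\cite{WZ} also have a parity condition, which specifies their domain. To restrict one of ours to a given $\omega$-regular domain in this sense, take its product with a deterministic parity automaton for that domain.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing Skolem Functions for HyperLTL}

Here is the theorem we are going to prove.

\begin{theorem}[Winter and Zimmermann~\cite{WZ}]
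\label{thm_main}
There is an algorithm that takes a transition system~$\tsys$ and a HyperLTL sentence~$\phi$ with $\tsys\models\phi$ and decides whether there are computable Skolem functions witnessing $\tsys\models\phi$. If there are, it outputs bounded-delay transducers that implement such functions.
\end{theorem}

Our induction changes the alphabets, so we first leave HyperLTL behind. A \emph{specification of depth~$k$} is an $\omega$-regular language~$L$ over an alphabet~$V_0\times U_1\times V_1\times\cdots\times U_k\times V_k$. A \emph{solution} of $L$ consists of total functions~$f_i\colon (U_1\times\cdots\times U_i)^\omega\to V_i^\omega$ for $0\le i\le k$ (so $f_0$ is a constant) such that
\[
\bigl(f_0,\ u^1,\ f_1(u^1),\ \ldots,\ u^k,\ f_k(u^1,\ldots,u^k)\bigr)\in L
\qquad\text{for all } u^1\in U_1^\omega,\ldots,u^k\in U_k^\omega.
\]
The solution is \emph{continuous} if each $f_i$ is continuous. It is \emph{finite-state} if each $f_i$ is given by a bounded-delay transducer, together with a bound on its delay.

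\begin{lemma}
\label{lem_spec}
From $\tsys$ and $\phi$ one can compute a specification~$L$ with the following properties.
\begin{enumerate}
\item From a finite-state solution of $L$ one can compute bounded-delay transducers implementing Skolem functions that witness $\tsys\models\phi$.
\item If continuous Skolem functions witness $\tsys\models\phi$, then $L$ has a continuous solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The prefix of $\phi$ has the form~$\exists^*(\forall^+\exists^*)^k$ for some $k\ge0$. Let $V_0,U_1,V_1,\ldots,U_k,V_k$ be the alphabets of these groups of quantifiers, where a group of $j\ge 0$ variables has the alphabet~$(2^\ap)^j$. A word over their product assigns a word to each variable. Let $L$ contain the assignments with the following property: if the values of all universal variables are in $\traces(\tsys)$, then the values of all existential variables are in $\traces(\tsys)$ and $\psi$ holds. By Proposition~\ref{prop_automata}, $L$ is effectively $\omega$-regular.

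1.) For a variable in the group of $V_i$, project the output of the transducer for $f_i$ to the track of this variable, and restrict its domain to tuples of traces of $\tsys$ (see Subsection~\ref{subsec_transducers}). Every such tuple can be extended by traces for the remaining universal variables. Hence, by the definition of $L$, the resulting functions map into $\traces(\tsys)$ and are Skolem functions.

2.) For each $y\in\prefs{\traces(\tsys)}$, fix a trace~$t_y$ of $\tsys$ that begins with $y$. Define $r\colon(2^\ap)^\omega\to\traces(\tsys)$ by $r(w)=w$ if $w\in\traces(\tsys)$. Otherwise, by closedness, $w$ has a longest prefix~$y$ in $\prefs{\traces(\tsys)}$, and we let $r(w)=t_y$. The first $m$ letters of $w$ determine those of $r(w)$, so $r$ is continuous. Applying $r$ to every argument makes the Skolem functions total. Combining those of each group then yields a continuous solution.
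\end{proof}

So it suffices to show the following.

\begin{theorem}
\label{thm_spec}
It is decidable whether a given specification has a continuous solution. If it has one, then a finite-state solution exists and can be computed.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plans for Computable Skolem Functions}

Fix a specification~$L$ of depth~$k\ge1$. Write $U=U_k$ and $V=V_k$, and let $A$ be the product of the other factors of its alphabet. Thus, $L$ consists of triples~$(x,u,v)\in A^\omega\times U^\omega\times V^\omega$. Let $\autp=(Q,A\times U\times V,q_I,\delta,\Omega)$ be a deterministic parity automaton for $L$. We construct a specification~$L'$ of depth~$k-1$.

Let us start with some intuition. If $v$ depends continuously on $x$ and $u$, then we can cut the three words into blocks so that each block of $v$ is known once the next block of $x$ and $u$ has been read. The blocks may get longer and longer. But only their effect on $\autp$ matters, and there are finitely many possible effects. So a rule for choosing the effect of one block fits into a single letter, provided that it ignores the earlier blocks. Positional determinacy will take care of this proviso.

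\subparagraph*{Profiles.}
Let $C=\Omega(Q)\cup\set{0}$. For a finite word~$w$, we write $q\xrightarrow{w\,:\,c}q'$ if $\autp$ moves from $q$ to $q'$ on $w$ and $c$ is the largest color of a state entered on the way, with $c=0$ for $w=\epsilon$. If an infinite word~$w$ is factored as $w_0w_1w_2\cdots$ and $q_I=q_0\xrightarrow{w_0\,:\,c_0}q_1\xrightarrow{w_1\,:\,c_1}\cdots$, then
\begin{equation}
\label{eq_accept}
w\in L \quad\text{iff}\quad c_0c_1c_2\cdots\text{ satisfies the parity condition.}
\end{equation}
Let $\Theta$ be the finite set of functions that map each state to a nonempty subset of $C\times Q$. The \emph{profile} of a finite word~$(x,u)\in(A\times U)^*$ is the function~$\tau\in\Theta$ with
\[
\tau(q)=\set{(c,q')\mid q\xrightarrow{(x,u,v)\,:\,c}q'\text{ for some }v\in V^{|x|}}.
\]
We denote the profile of the empty word by $\iota$.

\subparagraph*{Plans.}
A \emph{table} is a function~$\sigma\colon Q\times\Theta\times\Theta\to C\times Q$ such that $\sigma(q,\tau,\tau')\in\tau(q)$ for all arguments. It selects an achievable effect for the current block, given the current state and the profiles of the current block and the next one. Let $S$ be the finite alphabet consisting of all tables and a blank~$\blank$.

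A \emph{plan} is a word~$s\in S^\omega$ with infinitely many occurrences of tables, say $\sigma_0,\sigma_1,\ldots$ in this order. It splits into \emph{blocks}~$s=s_0s_1s_2\cdots$ with $s_0=\epsilon$ and $s_{n+1}\in\blank^*\sigma_n$. (The empty block saves us a special case at the start.) Given $x\in A^\omega$ and $u\in U^\omega$, cut them into blocks~$x_n$ and $u_n$ of length~$|s_n|$, and let $\tau_n$ be the profile of $(x_n,u_n)$. Following the plan produces the sequence
\begin{equation}
\label{eq_follow}
q_0=q_I,\qquad (c_n,q_{n+1})=\sigma_n(q_n,\tau_n,\tau_{n+1})\quad\text{for } n\ge0.
\end{equation}
We say that $s$ \emph{succeeds on} $(x,u)$ if $c_0c_1c_2\cdots$ satisfies the parity condition, and we define
\[
L'=\set{(x,s)\mid s\text{ is a plan that succeeds on }(x,u)\text{ for every }u\in U^\omega}.
\]

\begin{lemma}
\label{lem_regular}
$L'$ is effectively $\omega$-regular.
\end{lemma}

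\begin{proof}
Profiles can be computed letter by letter. If a word has profile~$\tau$, then appending $(a,b)\in A\times U$ gives the profile
\[
q\ \mapsto\ \set{(\max\set{c,\Omega(q'')},q'')\mid (c,q')\in\tau(q)\text{ and }q''=\delta(q',(a,b,e))\text{ for some }e\in V}.
\]
Define a deterministic parity automaton~$\autp'$ over $A\times U\times S$ as follows. Its states are the tuples~$(c,q,\tau,\tau')\in(C\cup\set{-1})\times Q\times\Theta\times\Theta$, colored by $c+2$, and it starts in $(-1,q_I,\iota,\iota)$. On a letter~$(a,b,\sigma)$, it first updates $\tau'$ by $(a,b)$ as above, obtaining $\tau''$. If $\sigma=\blank$, it moves to $(-1,q,\tau,\tau'')$. Otherwise, it moves to $(c',q',\tau'',\iota)$, where $(c',q')=\sigma(q,\tau,\tau'')$.

If $s$ is not a plan, the run on $(x,u,s)$ eventually sees only the color~$1$. If $s$ is a plan, the run is in state~$(c_n,q_{n+1},\tau_{n+1},\iota)$ after reading $\sigma_n$, and it sees the color~$1$ at all other times. So $\autp'$ accepts $(x,u,s)$ iff $s$ is a plan that succeeds on $(x,u)$. We obtain $L'$ by complementing, projecting away $u$, and complementing again.
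\end{proof}

We regard $L'$ as a specification of depth~$k-1$ whose last factor is $V_{k-1}\times S$. The next lemma relates its solutions to those of $L$.

\begin{lemma}
\label{lem_correct}\hfill
\begin{enumerate}
\item\label{item_sound} From a finite-state solution of $L'$ one can compute a finite-state solution of $L$.
\item\label{item_complete} If $L$ has a continuous solution, then so does $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both directions, we keep $f_0,\ldots,f_{k-1}$. Let $Z=U_1\times\cdots\times U_{k-1}$, and for $z=(u^1,\ldots,u^{k-1})\in Z^\omega$ let
\[
h(z)=\bigl(f_0,\ u^1,\ f_1(u^1),\ \ldots,\ u^{k-1},\ f_{k-1}(z)\bigr)\in A^\omega.
\]
To complete a solution of $L$, we need a function~$f_k$ with $(h(z),u,f_k(z,u))\in L$ for all $z$ and $u$. To complete a solution of $L'$, we need a function~$p\colon Z^\omega\to S^\omega$ with $(h(z),p(z))\in L'$ for all $z$. The last function of that solution is then the pair~$(f_{k-1},p)$.

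\medskip
\ref{item_sound}.) Suppose we are given transducers for a solution of $L'$, all with delay~$d$.

\subparagraph*{Following the plan.}
Given $z$ and $u$, let $x=h(z)$ and $s=p(z)$, and consider the sequence~\eqref{eq_follow}. As $\sigma_n$ is a table, we have $(c_n,q_{n+1})\in\tau_n(q_n)$. So there is a word~$v_n$ with $q_n\xrightarrow{(x_n,u_n,v_n)\,:\,c_n}q_{n+1}$. Take the lexicographically least one and let $f_k(z,u)=v_0v_1v_2\cdots$. Since $s$ succeeds on $(x,u)$, we have $(x,u,f_k(z,u))\in L$ by~\eqref{eq_accept}.

\subparagraph*{Blocks are short.}
Let the transducer~$\transd$ for $(f_{k-1},p)$ have $N$ states, and let $\ell=d+N$. We claim that all blocks of all plans~$p(z)$ have length at most $\ell$. Otherwise, $p(z)[j,j+\ell)=\blank^\ell$ for some $z$ and $j$. After $j+d$ letters of $z$, the transducer~$\transd$ has written at least $j$ letters, and $N$ transitions later it has written at most $j+\ell$. So these $N$ transitions write no table, and they contain a cycle. Repeating this cycle forever gives an input~$z'$ such that $p(z')$ is not a plan. This contradicts $(h(z'),p(z'))\in L'$.

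\subparagraph*{The transducer.}
On input~$(z,u)$, the transducer for $f_k$ runs the given transducers in parallel to obtain $x$ and $s$. Let $n$ be the least index such that $v_n$ has not been written. The transducer stores $q_n$ and buffers the available letters of $x$, $u$, and $s$ from the start of block~$n$ on. While the buffers contain blocks~$n$ and $n+1$ of all three words, it evaluates~\eqref{eq_follow}, writes $v_n$, replaces $q_n$ by $q_{n+1}$, and discards block~$n$.

After $j$ input letters, at least $j-d$ and at most $j$ letters of each of the three words have become available. Once the loop has stopped, we therefore have $|s_0\cdots s_{n+1}|>j-d$. As $|s_ns_{n+1}|\le2\ell$, the output written so far has length between $j-d-2\ell$ and $j$. Hence, the delay is $d+2\ell$ and each buffer holds at most $d+2\ell$ letters between transitions. So finitely many states suffice, and the construction is effective.

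\medskip
\ref{item_complete}.) Suppose $f_0,\ldots,f_k$ is a continuous solution of $L$. The set~$K=h(Z^\omega)$ is a continuous image of a compact space, so it is closed. As $z$ consists of tracks of $h(z)$, setting $g(h(z),u)=f_k(z,u)$ defines a continuous function~$g$ on $K\times U^\omega$. It satisfies $(x,u,g(x,u))\in L$ for all $x\in K$ and $u\in U^\omega$.

By uniform continuity, there are $0=m_0<m_1<m_2<\cdots$ such that the first $m_{n+1}$ letters of $(x,u)$ determine the first $m_n$ letters of $g(x,u)$. We cut every infinite word~$y$ into the blocks~$y_0=\epsilon$ and $y_{n+1}=y[m_n,m_{n+1})$. Then blocks~$0,\ldots,n+1$ of $x$ and $u$ determine block~$n$ of $g(x,u)$.

\subparagraph*{The game.}
Let $W$ be the set of words in $\prefs{K}$ whose length is one of the $m_n$. Consider the following parity game with initial vertex~$(\epsilon,0,q_I,\iota)$.
\begin{itemize}
\item Player~$I$ owns the vertices~$(w,c,q,\tau)\in W\times C\times Q\times\Theta$, colored by $c$. If $|w|=m_n$, he picks a word~$(x',u')$ over $A\times U$ of length~$m_{n+1}-m_n$ with $wx'\in W$. He moves to $(wx',q,\tau,\tau')$, where $\tau'$ is the profile of $(x',u')$.
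\item Player~$O$ owns the vertices~$(w,q,\tau,\tau')\in W\times Q\times\Theta\times\Theta$, colored by $0$. She picks a pair~$(c,q')\in\tau(q)$ and moves to $(w,c,q',\tau')$.
\end{itemize}
There are no dead ends. Several words~$(x',u')$ may give rise to the same edge of Player~$I$, and we fix one of them as the label of this edge.

\subparagraph*{Player~$O$ wins.}
Let $(x_1,u_1),(x_2,u_2),\ldots$ be the labels seen during a play, let $x_0=u_0=\epsilon$, and let $\tau_n$ be the profile of $(x_n,u_n)$. Player~$O$ moves at vertices of the form~$(x_0\cdots x_{n+1},q_n,\tau_n,\tau_{n+1})$ for $n=0,1,2,\ldots$, with $q_0=q_I$. At such a vertex, the labels seen so far determine block~$n$ of the value of $g$. Call it $v_n$. She picks the pair~$(c_n,q_{n+1})$ with $q_n\xrightarrow{(x_n,u_n,v_n)\,:\,c_n}q_{n+1}$, which lies in $\tau_n(q_n)$.

As $K$ is closed, $x=x_0x_1\cdots$ is in $K$. With $u=u_0u_1\cdots$, we have $v_0v_1\cdots=g(x,u)$ and thus $(x,u,v_0v_1\cdots)\in L$. By~\eqref{eq_accept}, Player~$O$ wins the play.

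\subparagraph*{Reading off the plan.}
The strategy just described remembers $u$, on which a plan must not depend. But by Proposition~\ref{prop_positional}, Player~$O$ also has a positional winning strategy. Let $\sigma^w(q,\tau,\tau')$ be the pair it picks at $(w,q,\tau,\tau')$. Then $\sigma^w$ is a table for each $w\in W$. For $z\in Z^\omega$ and $x=h(z)$, let $p(z)$ be the plan that has the table~$\sigma^{x[0,m_{n+1})}$ at position~$m_{n+1}-1$, for every $n\ge0$, and blanks elsewhere. The first $j$ letters of $h(z)$ determine those of $p(z)$, so $p$ is continuous.

Finally, let $u\in U^\omega$ be arbitrary. The plan~$p(z)$ cuts $x$ and $u$ exactly at the $m_n$. Let Player~$I$ pick their blocks~$(x_1,u_1),(x_2,u_2),\ldots$ against the positional strategy, which is legal because $x\in K$. By induction on $n$, the answers of Player~$O$ are the pairs~$(c_n,q_{n+1})$ of~\eqref{eq_follow}. She wins this play, so $p(z)$ succeeds on $(x,u)$. Hence, $(h(z),p(z))\in L'$.
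\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm_spec}]
We use induction on the depth of $L$. At depth~$0$, a solution is just a word in $L$. By Proposition~\ref{prop_automata}, we can decide whether there is one and, if so, compute an ultimately periodic one. A transducer with delay~$0$ writes this word.

At positive depth, compute $L'$ by Lemma~\ref{lem_regular} and apply the induction hypothesis. If $L'$ has no continuous solution, then neither does $L$, by Lemma~\ref{lem_correct}.\ref{item_complete}. Otherwise, we obtain a finite-state solution of $L'$. Lemma~\ref{lem_correct}.\ref{item_sound} turns it into a finite-state solution of $L$, which is in particular continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Theorem~\ref{thm_spec} to the specification from Lemma~\ref{lem_spec}. If it has no continuous solution, then there are no continuous Skolem functions, and hence no computable ones. Otherwise, we obtain a finite-state solution, and from it bounded-delay transducers implementing Skolem functions. These functions are computable.
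\end{proof}

\subsection{Complexity Analysis}

Let $\phi$ have $k$ maximal groups of universal quantifiers, with $k$ fixed. The decision procedure applies Lemma~\ref{lem_regular} $k$ times and tests the result for emptiness. The game appears only in the correctness proof.

Let $\autp$ have at most $n$ states and at most $n$ letters. We may assume that its colors are at most $n$. Then $|\Theta|\le2^{n^2(n+1)}$, so $\autp'$ has exponentially many states and $S$ has doubly exponentially many letters. Deterministic parity automata are complemented by shifting their colors, and determinizing after the projection costs one exponential in the number of states~\cite{Pit}. Hence, an automaton for $L'$ is computed in time doubly exponential in $n$.

The specification of Lemma~\ref{lem_spec} has a nondeterministic B\"uchi automaton of size exponential in $|\tsys|+|\phi|$, and thus a deterministic parity automaton of doubly exponential size. Altogether, the existence of computable Skolem functions is decided in $(2k+2)$-fold exponential time. For $2k$ strictly alternating variables, the bound in~\cite{WZ} is $(3k+O(1))$-fold exponential. Our bound is for the decision problem and does not include writing down the transducers.

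%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}
\label{sec_related}

The problem and Theorem~\ref{thm_main} are due to Winter and Zimmermann~\cite{WZ}, and theirs is the only earlier proof we know of. Later game-based approaches to arbitrary quantifier prefixes, by Winter and Zimmermann~\cite{WZprophecies} and by Beutner and Finkbeiner~\cite{BF}, address model-checking itself. They also rely on games with hierarchical information.

The case of a single pair~$\forall\exists$ is the subject of delay games, which go back to Hosch and Landweber~\cite{HL}. Holtmann, Kaiser, and Thomas~\cite{HKT} proved that continuous solutions can be replaced by ones with bounded delay, and Klein and Zimmermann~\cite{KZ} determined the complexity. We take from these two papers the ideas of staying one block ahead and of summarizing a block by its possible effects on an automaton. Our profiles, including the name, are those of Filiot and Winter~\cite{FW}. Their game keeps two consecutive profiles and lets the output player either wait or pick a state transformation, much like the automaton in Lemma~\ref{lem_regular}. They also obtain bounded delay on closed domains.

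Annotating the input with a positional strategy and checking all its plays with an automaton is a classical technique for tree automata~\cite{EJ,MS}. For games without lookahead that have an infinite word as a parameter, it is used by Rabinovich~\cite{Rab}. Kuperberg, Niwi\'nski, Parys, and Skrzypczak~\cite{KNPS} write such strategies as words of tables in order to eliminate an innermost game quantifier. Removing the best-informed process first is familiar from distributed synthesis~\cite{PR,KV}.

What we add is an encoding that lets this technique handle unbounded lookahead and nested dependencies together. A plan carries its own block boundaries, and it can be chosen as a continuous function of the outer variables. The reduced problem is therefore of the same kind as the original one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have derived the theorem of Winter and Zimmermann from a single elimination step, in which the innermost Skolem function is traded for a plan. Continuity is passed outward until only one word is left to choose. That word can be taken ultimately periodic, and bounded delay is then passed back inward. In particular, continuous Skolem functions, computable ones, and ones implemented by bounded-delay transducers exist for exactly the same systems and sentences.

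The argument uses only that the quantifier-free part is $\omega$-regular and that the set of traces is nonempty, closed, and $\omega$-regular. Each pair of quantifier groups costs two exponentials, as it does in automata-based model-checking~\cite{FRS}. We have not determined the exact complexity for a fixed number of alternations.

\subparagraph*{Epilogue.}
Tracy returns to find the printer in good order. She never learns what was printed that week, and her notes did not need to know either.

\end{document}
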